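\documentclass[prl,twocolumn,amsmath,amssymb,a4paper]{revtex4}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\br}{{\bf r}}
\newcommand{\bz}{\bar\zeta}

\begin{document}
\title{Imaging the overlap field of a mesoscopic spin glass\\
from multiterminal conductance fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study coherent transport through a metallic spin glass film with many
contacts. We show that, within the diffusive theory, the conductance
correlations between two frozen spin configurations determine their local
overlap at every point of the film. Their dependence on a Zeeman field gives all
nine components of the overlap tensor, for any spin-orbit coupling and thermal
smearing, and with contacts on an arbitrarily short part of the edge. For a
four-terminal wire with strong spin-orbit scattering, we obtain a closed formula
for the overlap between two probes.
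\end{abstract}

\maketitle

The nature of the spin glass phase in finite dimensions is still disputed, and
much of the dispute concerns geometry. In the mean-field picture
\cite{Parisi}, two low-lying states differ by rearrangements that extend
throughout the sample. In the droplet picture \cite{FisherHuse}, they differ by
the reversal of compact domains. Simulations test these pictures by comparing
two spin configurations point by point \cite{Janus}.

For Heisenberg spins of unit length, this comparison is contained in the local
overlap tensor and its trace,
\begin{equation}\label{def:Q}
Q_{\mu\nu}(\br)=\overline{S^{(1)}_{i\mu}S^{(2)}_{i\nu}},\qquad
q(\br)=\tr Q(\br),
\end{equation}
where the bar is an average over the spins near $\br$. The usual overlap
$Q_{12}$ is the sample average of $q$. In this letter we show that the whole
field $Q(\br)$ can be recovered from electrical measurements made at the edge of
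the sample.

The sensitivity of conductance fluctuations to frozen spins was predicted in
Refs.~\cite{AS,Feng} and observed in Ref.~\cite{deVegvar}. Carpentier and
Orignac \cite{CO} then expressed the correlation between the conductances of two
configurations through $Q_{12}$, and proposed to measure the overlap in this
way. Fedorenko and Carpentier \cite{FC} extended the calculation to stronger
magnetic disorder, and reproducible fluctuations were measured in Ag:Mn wires
\cite{Capron}. Both calculations correspond to a uniform isotropic tensor,
$Q_{\mu\nu}=Q_{12}\delta_{\mu\nu}/3$. Paulin and Carpentier \cite{PC} found
numerically that the relation to $Q_{12}$ fails when the modified spins are
grouped in space, and suggested exploring multiterminal geometries.

To our knowledge, no inversion has been given for a nonuniform overlap. For
classical waves, moving or modified scatterers are located from field
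correlations \cite{Boas,Rossetto}, which are linear in the diffusion propagator.
Conductance correlations are quadratic in this propagator and summed over spin,
and they mix several contributions. We first derive them for an arbitrary
$Q(\br)$, then isolate one contribution, and finally invert it. The first step is
a calculation at leading order in the inverse conductance, as in
Refs.~\cite{CO,FC}. The other two are exact consequences of its result.

We consider a simply connected diffusive film with a piecewise smooth edge. An
arc of this edge is covered by ideal contacts, numerous enough to impose any
voltage profile, and the rest is insulating. We keep the hypotheses of
Ref.~\cite{CO}: the spins are frozen and classical, have no net magnetization,
scatter weakly, and are independent of the scalar disorder. We neglect the Hall
angle and take the coarse-grained field $Q(\br)$ to be smooth. The two
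measurements may be made in uniform Zeeman fields $\vec b_1\cdot\vec\sigma$ and
$\vec b_2\cdot\vec\sigma$. Their perpendicular components are equal, so that both
measurements see the same orbital field. We set $\hbar=1$ and measure
conductances in units of $e^2/h$.

Let us first describe the Diffuson connecting the two measurements. Its amplitude
is a $2\times2$ spin matrix $X$. An impurity changes $X$ into
$e^{i\theta\vec S^{(1)}\cdot\vec\sigma}Xe^{-i\theta\vec S^{(2)}\cdot\vec\sigma}$.
To second order in $\theta$, the impurities near $\br$ therefore relax $X$
according to $\gamma_m(X-Q_{\mu\nu}\sigma_\mu X\sigma_\nu)$, where $\gamma_m$ is
the magnetic scattering rate. Spin-orbit scattering adds
$\frac14\gamma_{so}(3X-\sigma_\mu X\sigma_\mu)$, and inelastic processes add
$\gamma_\phi X$. With the notation $K[M]X=M_{\mu\nu}\sigma_\mu X\sigma_\nu$, the
total rate is the $4\times4$ matrix
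\begin{equation}\label{eq:Gamma}
\Gamma=\gamma_0-K[M],\qquad M(\br)=\gamma_mQ(\br)+\tfrac14\gamma_{so}\openone ,
\end{equation}
where $\gamma_0=\gamma_\phi+\gamma_m+\frac34\gamma_{so}$. The exchange and
spin-orbit terms are averages of squares of Hermitian operators, so
$\Gamma\ge0$. For an isotropic $Q$, the exchange term gives the singlet and
triplet rates $\gamma_m(1-q)$ and $\gamma_m(1+q/3)$ of Ref.~\cite{CO}.

The Zeeman fields act as
$ZX=i(\vec b_1\cdot\vec\sigma\,X-X\,\vec b_2\cdot\vec\sigma)$. In the basis
$(1,i\vec\sigma)$, $\Gamma$ is real symmetric and $Z$ is real antisymmetric. The
Pauli algebra gives
\begin{gather}
\tr K[M]=0,\qquad \tr K[M]K[M']=4\tr MM'^{T},\nonumber\\
Z^2=-b_1^2-b_2^2+2K[\vec b_1\vec b_2^{\,T}].\label{eq:algebra}
\end{gather}
For an energy difference $\omega$ and a diffusion constant $D$, the propagator is
\begin{equation}\label{eq:P}
P=(-\Delta+N)^{-1},\qquad N=(\Gamma-i\omega+Z)/D,
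\end{equation}
with absorption at the contacts and reflection elsewhere. A central role will be
played by
\begin{equation}\label{def:A}
A(\br,\br')=\big\langle\tr P(\br',\br)P(\br',\br)^\dagger\big\rangle_\omega .
\end{equation}
The thermal average $\langle\ \rangle_\omega$ has the weight
$\int d\epsilon\,n_F'(\epsilon)n_F'(\epsilon+\omega)$, with $n_F$ the Fermi
function. This weight decays exponentially in $\omega$.

We now turn to the conductance correlations. Their multiterminal form has been
studied without frozen spins \cite{KSL,TM}. We derive the version needed here,
because the inversion depends on its precise structure. Let $\phi_1,\phi_2$ be
two sets of contact voltages, extended to the harmonic potentials that they
create in the film. Let $G(\phi_1,\phi_2)$ be the currents driven by $\phi_1$,
summed over the contacts with weights $\phi_2$. The data are the covariances over
scalar disorder
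\begin{equation}\label{def:C}
C(\phi_1,\phi_2;\phi_3,\phi_4)=
\langle\delta G^{(1)}(\phi_1,\phi_2)\,\delta G^{(2)}(\phi_3,\phi_4)\rangle .
\end{equation}
We abbreviate
\[
V_{jk}=\nabla\phi_j\cdot\nabla\phi_k,\qquad
{\bf J}_{jk}=\phi_j\nabla\phi_k-\phi_k\nabla\phi_j .
\]

Up to a constant, $G(\phi_1,\phi_2)$ is the coefficient of $\eta\tilde\eta$ in
$\ln\det(1-\eta\tilde\eta\,\phi_2\mathcal S\phi_1\mathcal S^\dagger)$, where
$\mathcal S$ is the scattering matrix. Such counting fields enter the nonlinear
sigma model as boundary conditions \cite{Nazarov}. The gradient term of its action
is $\frac g8\int\tr(\nabla\Theta)^2$, with $g\gg1$ the sheet conductance per
spin. On the contacts $\Theta=e^{\Xi}\Lambda e^{-\Xi}$, where
$\Lambda={\rm diag}(1,-1)$ in retarded--advanced space and
\[
\Xi=\begin{pmatrix}0&z\\ \tilde z&0\end{pmatrix},\qquad
\begin{aligned}
z&={\rm diag}(\eta_1\phi_1,\eta_2\phi_3),\\
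\tilde z&={\rm diag}(\tilde\eta_1\phi_2,\tilde\eta_2\phi_4).
\end{aligned}
\]
The entries of $z$ and $\tilde z$ refer to the two measurements. The covariance
is the coefficient of $\eta_1\tilde\eta_1\eta_2\tilde\eta_2$ in the logarithm of
the partition function, so the square of each parameter can be dropped.

Inside the film we write $\Theta=e^{\Xi}\Lambda e^{W}e^{-\Xi}$. The matrix $W$
has off-diagonal blocks $B$ and $-B^\dagger$ and vanishes on the contacts. The
rotation $e^\Xi$ commutes with the spin and energy terms. As usual, $\gamma_\phi$
is inserted only in the modes that connect the two measurements. The rotation
thus only introduces the connection
\[
e^{-\Xi}\nabla e^{\Xi}=\nabla\Xi-\tfrac12(z\nabla\tilde z-\tilde z\nabla z)\Lambda .
\]
Terms linear in $W$ vanish because the $\phi_j$ are harmonic. The part of the
connection proportional to $\Lambda$ acts on $B$ as a vector potential. The part
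$\nabla\Xi$ contributes
$\frac g4\int\tr[(\nabla\Xi\,W)^2-(\nabla\Xi)^2W^2]$ at second order.

At leading order in $1/g$, only the blocks $u=B_{12}$ and $v=B_{21}$ couple the
two measurements. Their action is
\begin{multline}\label{eq:action}
\frac g4\int\tr\big[u^\dagger\mathcal Lu+v^\dagger\bar{\mathcal L}v\\
+2\eta_1\eta_2V_{13}\,u^\dagger v^\dagger
+2\tilde\eta_1\tilde\eta_2V_{24}\,uv\big].
\end{multline}
Here, with $s=\eta_1\tilde\eta_1$ and $t=\eta_2\tilde\eta_2$,
\[
\mathcal L=-\big(\nabla-\tfrac s2{\bf J}_{12}-\tfrac t2{\bf J}_{34}\big)^2
+N+sV_{12}+tV_{34},
\]
and $\bar{\mathcal L}$ is the conjugate of $\mathcal L$ under
$X\to X^\dagger$. The Cooperon terms follow by time reversing the second
measurement. This reverses its spins and fields and exchanges $\phi_3$ with
$\phi_4$. We call $A^C$ the resulting analogue of $A$. The Gaussian integration
then gives
\begin{multline}\label{eq:C}
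C=4\iint V_{13}(\br)V_{24}(\br')A(\br,\br')\\
+4\iint V_{14}(\br)V_{23}(\br')A^C(\br,\br')+\mathcal B .
\end{multline}
The term $\mathcal B$ is
$-2\,{\rm Re}\,\partial_s\partial_t\langle{\rm Tr}\ln\mathcal L\rangle_\omega$ at
$s=t=0$, plus its Cooperon counterpart. In a network of wires without loops, the
${\bf J}$'s are pure gauges, and the Diffuson part of $\mathcal B$ reduces to
\begin{equation}\label{eq:Btree}
2\,{\rm Re}\iint V_{12}(\br)V_{34}(\br')
\big\langle\tr P(\br,\br')P(\br',\br)\big\rangle_\omega .
\end{equation}

Two examples show why the two-terminal correlation cannot measure $Q_{12}$ in
general. Take first a wire of length $L$ with $\gamma_\phi=0$, at zero
temperature, with dephased Cooperons and $\gamma_{so}\to\infty$. Only the singlet
remains, and Eqs.~(\ref{eq:C}) and (\ref{eq:Btree}) give
$C=6\sum_n(\lambda_nL^2)^{-2}$. The $\lambda_n$ are the Dirichlet eigenvalues of
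$-\partial_x^2+\gamma_m(1-q)/D$. For $q=1$ this is the universal value $1/15$.
Now reverse a fraction $\nu$ of the spins, so that $Q_{12}=1-2\nu$. If they are
spread evenly, $C\to0$ as $\gamma_mL^2/D\to\infty$. If they fill one end of the
wire, the min-max principle gives $C\ge(1-\nu)^4/15$ for every $\gamma_m$. The
same overlap thus produces correlations of arbitrarily large ratio.

For the second example, let $\gamma_{so}=0$ and $Z=0$. A global rotation of the
second configuration then changes $q$ but leaves every conductance unchanged. Any
determination of $q$ must therefore use spin-orbit scattering or a Zeeman field.

How can $A$ be extracted from the sum (\ref{eq:C})? As in Calder\'on's
linearized problem \cite{Calderon,Kindermann}, we use polynomial potentials in a
conformal coordinate. We map the film onto the upper half of the unit disc, with
coordinate $\zeta$, so that the contacts lie on the semicircle. The action
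(\ref{eq:action}) keeps its form, with $N$ multiplied by the positive Jacobian.
The potentials
\[
\varphi_n={\rm Re}\,\zeta^{n+1}/(n+1),\qquad n\ge0,
\]
are harmonic and carry no current through the diameter. For
$(\phi_1,\phi_2)=(\varphi_j,\varphi_k)$ and $F(\zeta)=\zeta^j\bz^{\,k}$, one finds
\begin{equation}\label{eq:VF}
\begin{aligned}
V_{12}&=\tfrac12[F(\zeta)+F(\bz)],\\
\nabla\times{\bf J}_{12}&=-i[F(\zeta)-F(\bz)].
\end{aligned}
\end{equation}

We need two bounds, both of which follow from the Feynman--Kac--It\^o formula
\cite{Simon}. The Hermitian part of $N$ is nonnegative, so the ordered
exponential of $-N$ along any path has norm at most one. Hence
$A,A^C\le4P_0^2$, where $P_0$ is the Green function of $-\Delta$. Its
singularities are logarithmic, so both kernels are integrable.

Next, $-{\rm Tr}\ln\mathcal L$ is a sum over Brownian loops. Each of the two
parts of $\mathcal B$ therefore has the form $\int d\mu\;c\,Y_{12}Y_{34}$. Here
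$d\mu$ is the measure on loops that avoid the contacts, $|c|\le8$, and
$Y_{jk}=\int V_{jk}\,d\tau\pm\frac12\oint{\bf J}_{jk}\cdot d\br$, the sign being
fixed by the orientation. By Eq.~(\ref{eq:VF}), $Y_{12}$ is a linear functional
$Y[F]$ of $F$. To evaluate it we may replace ${\bf J}_{12}$ by any field with the
same curl, and we choose the one obtained by integrating this curl upwards from
the diameter. Its $C^1$ norm is bounded by a constant times that of $F$.

Loops of short duration $\tau$ have weight $O(d\tau/\tau^2)$. Their time integral
is $O(\tau)$. The root mean square of their circulation is also $O(\tau)$,
because the value of ${\bf J}$ at the starting point can be subtracted without
changing it. Long loops are suppressed exponentially by the contacts. Thus
$\int d\mu\,|Y[F]|^2\le{\rm const}\,\|F\|_{C^1}^2$. By the Cauchy--Schwarz
inequality, $\mathcal B$ is a bounded bilinear form on $C^1$ functions on the
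closed disc. Expanding in Fourier series, it extends to a linear functional
$\tilde{\mathcal B}$ of functions of $(\zeta,\zeta')$, bounded in a $C^m$ norm
for some finite $m$. Nothing else about $\mathcal B$ will be used.

We now collect the data into a linear functional on polynomials of four
variables,
\[
\mathcal T(w_1^jw_2^kw_3^lw_4^n)=C(\varphi_j,\varphi_k;\varphi_l,\varphi_n).
\]
Let $\tilde A$ and $\tilde A^C$ be the even extensions of the kernels to the full
disc in each variable. Equations (\ref{eq:C}) and (\ref{eq:VF}) become
\begin{multline}\label{eq:planes}
\mathcal T(f)=\iint\tilde A\,f(\zeta,\zeta',\bz,\bz')
+\iint\tilde A^C f(\zeta,\zeta',\bz',\bz)\\
+\tilde{\mathcal B}\big[f(\zeta,\bz,\zeta',\bz')\big].
\end{multline}
The three terms sample $f$ on three different real subspaces of $\mathbb C^4$. We
separate them by the device behind Kallin's lemma on polynomial convexity
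\cite{Kallin}. Consider
\[
p=(w_1-w_2)(w_3-w_4),\quad p'=(w_1-w_4)(w_3-w_2).
\]
With $y={\rm Im}\,\zeta$ and $y'={\rm Im}\,\zeta'$, their values in the three
terms are
\[
\begin{array}{c|ccc}
 &\tilde A&\tilde A^C&\tilde{\mathcal B}\\ \hline
p &|\zeta-\zeta'|^2&-|\zeta-\zeta'|^2&-4yy'\\
p'&|\zeta-\bz'|^2&4yy'&-|\zeta-\bz'|^2
\end{array}
\]
All of these are real and lie in $[-4,4]$.

Choose a smooth function $h$ that vanishes for negative arguments and is positive
for positive ones. By the Weierstrass theorem there are polynomials $h_n\to h$ in
$C^m[-4,4]$. For any polynomial $f$, the product $f\,h_n(p)h_n(p')$ tends to zero
in $C^m$ in the second term, where $p\le0$, and in the third, where $p'\le0$.
Therefore
\begin{multline}\label{eq:separation}
\lim_{n\to\infty}\mathcal T\big(f\,h_n(p)h_n(p')\big)\\
=\iint\tilde A\;h(|\zeta-\zeta'|^2)\,h(|\zeta-\bz'|^2)\,f(\zeta,\zeta',\bz,\bz').
\end{multline}
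These are all the moments of an integrable function on a compact set, so they
determine it. The two factors $h$ are positive for distinct interior points of
the film, where $A$ is continuous. Hence {\it the data determine $A(\br,\br')$
for all $\br\ne\br'$}. Exchanging $w_3$ and $w_4$ gives $A^C$ in the same way. In
particular, the Cooperons need not be dephased.

It remains to obtain $Q$ from $A$, in which the phases of $P$, its spin indices
and its energy dependence have all been summed over. We use the singularity at
coinciding points, following Hadamard \cite{Hadamard}. Return to the physical
coordinates, fix an interior point $\br$, and write $\br'-\br$ as a complex
number $\rho$. Let $U$ be the power series in $\rho,\bar\rho$ obtained by
iterating
\begin{equation}\label{eq:U}
U=1+\tfrac14\int_0^{\rho}\!\int_0^{\bar\rho}NU ,
\end{equation}
with $N$ replaced by its Taylor series at $\br$. Then $\Delta U=NU$, and $U-1$ is
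divisible by $|\rho|^2$.

Truncate $U$ at degree seven and apply $-\Delta+N$ to $P+U\ln|\rho|/2\pi$. The
delta functions cancel. What remains is the polynomial
$-\nabla U\cdot\nabla\ln|\rho|/\pi$, plus $\ln|\rho|$ times a smooth function of
order $|\rho|^6$. By interior elliptic regularity \cite{GT},
$P+U\ln|\rho|/2\pi$ is therefore of class $C^7$. Its local norm grows at most
polynomially in $\omega$, so the thermal average can be taken term by term. After
averaging over the direction of $\rho$,
\begin{multline}\label{eq:hadamard}
A=\frac{\ln^2|\rho|}{4\pi^2}\sum_{k=0}^{3}c_k(\br)
\Big(\frac{|\rho|^2}{4D}\Big)^k\\
+R_1\ln|\rho|+R_0+o(|\rho|^6),
\end{multline}
where $R_0$ and $R_1$ are polynomials in $|\rho|^2$. The terms
$|\rho|^{2k}\ln^j|\rho|$ have distinct orders of magnitude, so $A$ determines
every $c_k$. The sum over $k$ is the expansion of
$\langle\tr UU^\dagger\rangle_\omega$, which depends only on $N$ near $\br$.

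Let us compute how $c_3$ depends on the Zeeman fields. In Eq.~(\ref{eq:U}), each
factor $N$ raises the degree by two and each derivative of $N$ by one more. A term
of degree six thus contains at most three factors $N$, and contains no derivative
if it has three. Terms odd in $Z$ reduce to traces of $Z^3$, or of $Z$ times
$\openone$, $\Gamma$, $\Gamma^2$ or a derivative of $\Gamma$. They vanish because
$Z$ is antisymmetric and these matrices are symmetric. Since $Z$ is uniform, the
terms quadratic in $Z$ contain no derivative. They can be read from the solution
for constant $N$,
\[
U=\sum_k\frac{\hat n^k}{k!^2}\Big(\frac{|\rho|^2}{4D}\Big)^k,\qquad
\hat n=\Gamma(\br)-i\omega+Z,
\]
whose contribution to $c_3$ is
$\langle{\rm Re}\tr(\hat n^3/18+\hat n^2\hat n^\dagger/2)\rangle_\omega$. Its part
quadratic in $Z$ is $(\frac16-\frac12)\tr\Gamma Z^2$. Using
Eq.~(\ref{eq:algebra}), we arrive at
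\begin{multline}\label{eq:main}
c_3(\br;\vec b_1,\vec b_2)-c_3(\br;0,0)\\
=\tfrac43\gamma_0(b_1^2+b_2^2)+\tfrac83\,\vec b_1\cdot M(\br)\,\vec b_2 .
\end{multline}

This identity is exact in the fields. It is a polynomial in the five available
components $b_{1x},b_{1y},b_{2x},b_{2y}$ and $b_z=b_{1z}=b_{2z}$, so it is fixed
by its values on any open set. The coefficient of $b_{1x}^2$ gives $\gamma_0$,
that of $b_z^2$ then gives $M_{zz}$, and the eight mixed coefficients give the
other entries of $M$. With the material constants $D$, $\gamma_m>0$ and
$\gamma_{so}$ known, Eq.~(\ref{eq:Gamma}) yields our main result.

{\it The covariances (\ref{def:C}), measured on any arc of the edge and for any
open set of Zeeman fields, determine all nine components of $Q(\br)$ at every
interior point of the film. This holds for any $\gamma_{so}$, any $\gamma_\phi$
and any thermal smearing.} We have assumed neither that the two configurations
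are close nor that their overlap is uniform or isotropic.

If $\gamma_{so}>0$, the scalar overlap can be obtained with no field at all. For
$Z=0$, the same expansion gives
\[
c_2=\tfrac32\tr\Gamma^2+2\langle\omega^2\rangle_\omega
=6\gamma_0^2+6\tr MM^T+2\langle\omega^2\rangle_\omega .
\]
The only term with derivatives is proportional to $\Delta\tr\Gamma=0$. In zero
field, the Cooperon coefficient $c_2^C$ follows from $Q\to-Q$. Since
Eq.~(\ref{eq:separation}) provides both kernels, we obtain
\begin{equation}\label{eq:zerofield}
q(\br)=\frac{c_2(\br)-c_2^C(\br)}{6\gamma_m\gamma_{so}} .
\end{equation}
A further simplification occurs for $\gamma_{so}\to\infty$, at temperatures well
below the Thouless energy and with negligible Zeeman splitting. Then $P$ is a
positive scalar, $P=\sqrt A$, and no short-distance limit is needed. For any
$\br\ne\br'$,
\begin{equation}\label{eq:sqrt}
\gamma_\phi+\gamma_m[1-q(\br')]=
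D\,\frac{\Delta_{\br'}\sqrt{A(\br,\br')}}{\sqrt{A(\br,\br')}} .
\end{equation}

These results establish uniqueness, but we have not proved a stability estimate
for the film. As in impedance tomography \cite{Mandache}, fine details far from
the contacts should be exponentially sensitive to noise. We therefore give a
second inversion, which uses finitely many data and is well conditioned. It
applies in the scalar regime of Eq.~(\ref{eq:sqrt}), with the Cooperons dephased.

Take a wire with end contacts $L,R$ and two side probes $i=1,2$, attached a
distance $d$ apart. All branches have the same resistance $r_0$ per unit length.
The probes contain no magnetic impurities and are short compared with the
dephasing length. We use their common length as the unit of length. Let
$\phi_{iL}$ and $\phi_{iR}$ be the classical potentials for a unit current flowing
from probe $i$ to $L$ and to $R$. For such potentials, $-\delta G$ is the
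fluctuation of a measured resistance.

The two current paths share only probe $i$. Hence
$\partial_x\phi_{iL}\,\partial_x\phi_{iR}$ equals $r_0^2$ on this probe and
vanishes elsewhere. By Eqs.~(\ref{eq:C}) and (\ref{eq:Btree}),
$C=\iint P^2(4V_{13}V_{24}+2V_{12}V_{34})$. Exchanging the two middle potentials
exchanges the two products, so that
\begin{multline}\label{eq:I}
I_{ij}\equiv\int_i\!dx\!\int_j\!dx'\,P(x,x')^2
=\frac1{6r_0^4}\big[2C(\phi_{iL},\phi_{jL};\phi_{iR},\phi_{jR})\\
-C(\phi_{iL},\phi_{iR};\phi_{jL},\phi_{jR})\big].
\end{multline}
Let $P_{ij}$ be the propagator between the junctions, and measure $x$ from the
junction. Between probes $i$ and $j$,
\[
P(x,x')=(1-x)(1-x')P_{ij}+\delta_{ij}\,x_<(1-x_>).
\]
Integrating the square gives
$I_{ij}=\frac19P_{ij}^2+\delta_{ij}(\frac2{45}P_{ii}+\frac1{90})$, that is
\begin{equation}\label{eq:Pij}
P_{12}=3\sqrt{I_{12}},\qquad P_{ii}=3\sqrt{I_{ii}-\tfrac1{150}}-\tfrac15 .
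\end{equation}

The inverse of the matrix $P_{ij}$ expresses the diffusion currents leaving the
two junctions in terms of the amplitudes there. Only the central segment connects
the junctions, so it alone contributes to the off-diagonal entry. If its overlap
$q$ is uniform and $\kappa^2=[\gamma_\phi+\gamma_m(1-q)]/D$, this entry is
$-\kappa/\sinh\kappa d$. Therefore
\begin{equation}\label{eq:wire}
\frac{\kappa}{\sinh\kappa d}=\frac{P_{12}}{P_{11}P_{22}-P_{12}^2}.
\end{equation}
The left side is strictly decreasing in $\kappa^2$. {\it Six resistance
covariances thus give the overlap of the central segment, whatever the overlap in
the rest of the wire.}

If $q$ varies along the segment, the left side becomes $1/\psi(d)$, where
$\psi''=\kappa^2(x)\psi$, $\psi(0)=0$ and $\psi'(0)=1$. Since $\psi(d)$ increases
with $\kappa^2(x)$, the value returned by Eq.~(\ref{eq:wire}) lies between the
extreme values of $q$ on the segment. The map from the six covariances to $q$ is
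smooth, so small errors propagate linearly. Additional probes only modify the
diagonal entries of the inverse matrix. The formula therefore applies to each
pair of neighboring probes along a wire.

In an experiment, the average over scalar disorder is replaced by a sweep of the
magnetic field or of a gate voltage. As in Ref.~\cite{CO}, this relies on
ergodicity and on the spins being unaffected by the sweep. With $N_B$ independent
points in a sweep, the statistical error on $q$ in Eq.~(\ref{eq:wire}) is of
order $N_B^{-1/2}$. In the film, a field sweep replaces the polynomial
(\ref{eq:main}) by its average over the sweep, while Eq.~(\ref{eq:zerofield})
calls for a gate. The resolution cannot be finer than the mean free path or the
film thickness, over which $Q$ is averaged.

The protocols of Ref.~\cite{CO} then acquire spatial resolution.
A) Two quenches give the overlaps of the successive segments of a wire. A uniform
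profile and a profile with reversed domains can be distinguished even when they
have the same $Q_{12}$.
B) Two times in one quench give $q(\br;t_w,t_w+t)$, which shows where the glass
has aged.
C) Two temperatures give the spatial correlations of $q$, from which an overlap
length can be read when it exceeds the probe spacing.

In conclusion, conductance correlations determine not only a single overlap but
the entire overlap tensor field of a diffusive spin glass film. With strong
spin-orbit scattering, a four-terminal wire already gives a local overlap in
closed form.

\end{document}
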